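\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\id}{id}

\title{Precise asymptotics for entropy numbers of\\ finite-dimensional Lorentz space embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Prochno, Sonnleitner and Vyb\'iral found the order of the entropy numbers $e_k(\id\colon\ell_{p,u}^n\to\ell_{q,v}^n)$ up to constant factors. We determine these numbers up to a factor $1+o(1)$ as $n\to\infty$, for all $0<p,q,u,v\le\infty$ and all $k\to\infty$ outside narrow transition windows. In particular, we obtain the leading constant in Sch\"utt's theorem. For example, $e_k(\id\colon\ell_1^n\to\ell_2^n)\sim\frac12\sqrt{\log_2(n/k)/k}$ if $\log n\ll k\ll n$. For $p<q<\infty$ and this range of $k$, best $s$-term approximation turns out to be asymptotically optimal. For $q=\infty$ it can be improved by a factor of up to two, which we identify. For $k$ proportional to $n$, the constant is a worst-case distortion-rate function.
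\end{abstract}

\section{Introduction and main results}

Entropy numbers express how accurately the image of a unit ball can be described with a prescribed number of bits. In approximation theory, compressed sensing and statistics, their estimation is commonly reduced to identities between finite-dimensional sequence spaces. If $X$ and $Y$ denote $\IR^n$ with two quasi-norms and unit balls $B_X$ and $B_Y$, then
\[
e_k(\id\colon X\to Y):=\inf\big\{\varepsilon>0\colon 2^{k-1}\text{ translates of }\varepsilon B_Y\text{ cover }B_X\big\}.
\]
For $\ell_p^n$-spaces, the order of these numbers is due to Sch\"utt \cite{Sch84} and, in the quasi-Banach range, to \cite{ET96,GL00,Kue01}. Its best known part states that, for $p<q$,
\begin{equation}\label{eq:schuett}
e_k(\id\colon\ell_p^n\to\ell_q^n)\asymp\Big(\frac{\log(n/k+1)}{k}\Big)^{1/p-1/q},\qquad \log n\le k\le n.
\end{equation}

The Lorentz space $\ell_{p,u}^n$ is $\IR^n$ with the quasi-norm $\|x\|_{p,u}:=\|(i^{1/p-1/u}x_i^*)_i\|_u$, where $x^*$ is the non-increasing rearrangement of $|x|$. Building on results for symmetric spaces by Edmunds and Netrusov \cite{EN98} and Kaewtem \cite{Kae17}, Prochno, Sonnleitner and Vyb\'iral \cite[Theorem 1]{PSV} determined the order of
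\[
e_k:=e_k(\id\colon X\to Y),\qquad X:=\ell_{p,u}^n,\quad Y:=\ell_{q,v}^n,
\]
for all $0<p,q,u,v\le\infty$. They also showed that, up to constants, entropy numbers of small index are given by errors of best $m$-term approximation,
\[
\sigma_m(x)_Y:=\|(x^*_{m+1},x^*_{m+2},\dots)\|_Y .
\]
All these estimates leave constant factors undetermined. The aim of this paper is to find them. Throughout, the parameters are fixed, $n\to\infty$, $k=k(n)$, and $a\sim b$ means $a/b\to1$.

We need some notation to describe the constants. Let $\varphi_X(t):=\|\one_{\{1,\dots,\lceil t\rceil\}}\|_{p,u}$ be the fundamental function, with $\varphi_X(0)=0$, and put $\Phi:=\varphi_Y/\varphi_X$. As $t\to\infty$,
\begin{equation}\label{eq:phi}
\varphi_X(t)\sim\begin{cases}(p/u)^{1/u}\,t^{1/p}&\colon p<\infty,\\ (\ln t)^{1/u}&\colon p=\infty,\end{cases}
\end{equation}
where $(p/u)^{1/u}=1$ if $u=\infty$. For non-increasing $g\colon(0,\infty)\to[0,\infty)$ let
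\[
\cN_u(g):=\Big(\int_0^\infty g(\lambda)^u\,\dd(\lambda^u)\Big)^{1/u},\qquad \cN_\infty(g):=\sup_{\lambda>0}\lambda g(\lambda).
\]
If $f$ is a vector, a function on $(0,\infty)$ or a random variable, then $d_f(\lambda)$ denotes the counting, Lebesgue or probability measure of $\{|f|>\lambda\}$, respectively. For functions and random variables we use the normalized Lorentz quasi-norm $[f]_{p,u}:=\cN_u(d_f^{1/p})$, with $0^0=0$, so that $[f]_{\infty,u}=\|f\|_\infty$. Let $\cF$ be the set of non-increasing step functions $f\ge0$ on $(0,\infty)$ with bounded support and $[f]_{p,u}\le1$.

Three quantities, none of which involves $k$ or $n$, will appear. The first is
\[
K:=\sup_{f\in\cF}\,[f(1+\cdot)]_{q,v}.
\]
For the second, call a pair of a number $a\ge0$ and a measurable $h\colon[0,1]\to[0,a]$ \emph{admissible} for $f$ if $\int_0^1d_f(a+h(t))\,\dd t\le1$. For $p,v<\infty$ and $\rho\ge0$ put
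\[
\Psi(\rho):=\sup_{f\in\cF}\ \inf_{(a,h)\text{ admissible}}\Big(a^v+\rho\int_0^1h(t)^v\,\dd t\Big)^{1/v}.
\]
The third is the worst-case distortion-rate function
\[
D(R):=\sup_{[\xi]_{p,u}\le1}\ \inf_{\eta\colon\Inf(\xi;\eta)\le R}[\xi-\eta]_{q,v},\qquad R\ge0.
\]
Here $\xi$ and $\eta$ are real random variables with finitely many values, the infimum is over joint laws with the given first marginal, and $\Inf$ is the mutual information in bits.

Our main result is the following. The labels are those of \cite{PSV}, except that (I) now comprises all $q<p$ and the target $\ell_\infty^n$ is listed separately.

\begin{thm}\label{thm:sparse}
Let $0<p,q,u,v\le\infty$. Assume that $k/\log n\to\infty$ and $k/n\to0$, and put
\[
s:=\frac{k}{\log_2(n/k)}.
\]
\begin{enumerate}[leftmargin=4em]
\item[\emph{(0)}] If $p<q<\infty$, then $e_k\sim K\,\Phi(s)$.
\item[\emph{(I)}] If $q<p\le\infty$, then $e_k\sim D(0)\,\Phi(n)$.
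\item[\emph{(II)}] If $p<q=\infty$ and $v<\infty$, then $e_k\sim\Psi\big(\frac{\ln(n/s)}{\ln s}\big)\,\Phi(s)$.
\item[\emph{(III.1)}] If $p=q<\infty$ and $u\le v$, then $e_k\sim\Phi(s)$.
\item[\emph{(III.2)}] If $p=q<\infty$ and $u>v$, then $e_k\sim(\ln(n/k))^{1/v-1/u}$.
\item[\emph{(IV.1)}] If $p=q=\infty$ and $u\ge v$, then $e_k\sim\Phi(n)$.
\item[\emph{(IV.2)}] If $p=q=\infty$ and $u<v<\infty$, then $e_k\sim\Phi(s)$.
\item[\emph{(V)}] If $q=v=\infty$ and $(p,u)\ne(\infty,\infty)$, then $e_k\sim\max\{\frac12\Phi(s),\Phi(k)\}$.
\end{enumerate}
The assumption $k/\log n\to\infty$ can be dropped in \emph{(III.2)} and \emph{(IV.1)}, and can be replaced by $k\to\infty$ in \emph{(I)}.
\end{thm}

The next two theorems treat larger and smaller indices.

\begin{thm}\label{thm:dense}
Let $0<p,q,u,v\le\infty$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $k/n\to R\in(0,\infty)$, then $e_k\sim D(R)\,\Phi(n)$, unless $p=q=\infty$ and $2^R\in\IN$.
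\item The limit $\kappa:=\lim_{R\to\infty}2^RD(R)$ exists in $(0,\infty)$. If $k/n\to\infty$, then
\[
e_k\sim2^{-k/n}\Big(\frac{\vol(B_X)}{\vol(B_Y)}\Big)^{1/n}\sim\kappa\,2^{-k/n}\,\Phi(n).
\]
\end{enumerate}
\end{thm}

Let $\Sigma_m$ be the supremum of $\sigma_m(x)_Y$ over all finitely supported sequences with $\|x\|_{p,u}\le1$.

\begin{thm}\label{thm:small}
Let $p<q$, or $p=q$ and $u\le v$. Fix $m\in\IN_0$ and assume that $(m+1)\log_2n-k\to\infty$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $(q,v)\ne(\infty,\infty)$ and $k-m\log_2n\to\infty$, then $e_k\to\Sigma_m$.
\item If $(q,v)=(\infty,\infty)\ne(p,u)$ and $k-m\log_2n-\log_2\ln n\to\infty$, then $e_k\to1/(2\varphi_X(m+1))$.
\end{enumerate}
\end{thm}

The constant $K$ can always be computed, and $\Psi$ and $D$ can be computed in special cases.

\begin{prop}\label{pro:const}
\begin{enumerate}[label=\emph{(\roman*)}]
\item Let $p\le q<\infty$ and $u\le v$. Then $K=(p/q)^{1/q}(1-p/q)^{1/p-1/q}$, read as $1$ if $p=q$. Let $p<q<\infty$ and $v<u$. If $u=\infty$, then $K^v=\frac vq\,\mathrm B(\frac vq,\frac vp-\frac vq)$ with the Beta function $\mathrm B$. If $u<\infty$, then, with $\frac1r=\frac1v-\frac1u$ and $\tau=\frac{uq}{uq-vp}$,
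\[
K^r=\frac{(\tau-1)^{r/q}}{\tau^{r/p}}+\Big(\frac vq\Big)^{r/v}\Big(\frac pu\Big)^{r/u}\int_\tau^\infty(t-1)^{r/q-r/v}\,t^{r/u-r/p}\,\dd t.
\]
\item The function $\Psi$ is continuous and non-decreasing, with $\Psi(0)=\frac12$ and $\lim_{\rho\to\infty}\Psi(\rho)=1$. If $u=\infty$ and $v\ge1$, then $\Psi(\rho)^v=\min_{1/2\le a\le1}(a^v+\rho(1-a)^v)$.
\item If $p=q=\infty$, then $D(R)=1/\lfloor2^R\rfloor$. Otherwise, $D$ is finite and left-continuous on $(0,\infty)$.
\end{enumerate}
\end{prop}

In particular, for $p<q$ and $\log n\ll k\ll n$, the estimate \eqref{eq:schuett} becomes
\[
e_k(\id\colon\ell_p^n\to\ell_q^n)\sim c_{p,q}\Big(\frac{\log_2(n/k)}{k}\Big)^{1/p-1/q},\quad
c_{p,q}=\begin{cases}(\frac pq)^{\frac1q}(1-\frac pq)^{\frac1p-\frac1q}&\colon q<\infty,\\ \frac12&\colon q=\infty.\end{cases}
\]
Note that $c_{p,q}\to1\ne c_{p,\infty}$ as $q\to\infty$. The spaces $\ell_{\infty,v}^n$ fill this gap: for $k=n^\alpha$ with $0<\alpha<1$, the factor in (II) tends to $\Psi(1/\alpha-1)$.

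\begin{remark}
We indicate the closest earlier work and the ideas that we borrow.
\begin{enumerate}
\item We know of no earlier determination of the constant in \eqref{eq:schuett}. For $q<\infty$, the number $c_{p,q}$ is the familiar constant in the $s$-term approximation bound \cite[Theorem 2.5]{FR13}, so the new point is that no other covering does better. That the positions of the large entries dominate the coding cost of sparse random sources is known in information theory \cite{WV12}.
\item Theorem~\ref{thm:dense}(a) adapts the type covering argument of rate-distortion theory \cite{CK11} to unbounded balls and non-additive distortions. Leading constants for infinite-dimensional ellipsoids were studied by Donoho \cite{Don00}, by way of Shannon's theory, and by Allard and B\"olcskei \cite{AB25}. Theorem~\ref{thm:dense}(b) uses the random coverings of Rogers \cite{Rog57}.
\item The precise volume radius of $B_X$ was computed for $u=1\le p$ in \cite{KPS25} and for $1<u<p<\infty$ in \cite{MP26}. These results evaluate $\kappa$ in the corresponding cases.
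\end{enumerate}
\end{remark}

\begin{remark}
After passing to subsequences, the only indices $k\to\infty$ that are not covered are the following: $k=m\log_2n+O(1)$ in the setting of Theorem~\ref{thm:small}(a), $k=m\log_2n+O(\log\log n)$ in that of Theorem~\ref{thm:small}(b), and $k/n\to\log_2j$ with an integer $j\ge2$ if $p=q=\infty$. The formulas on the two sides of such a window disagree in general, and we do not describe the transition. Nor do we have closed forms for $\Psi$ and $D$ for all parameters.
\end{remark}

Section~\ref{sec:tools} collects the tools, and Section~\ref{sec:const} contains the proof of Proposition~\ref{pro:const}. Theorem~\ref{thm:dense} and the cases (I) and (IV.1) are proved in Section~\ref{sec:dense}. The remaining statements are proved in Section~\ref{sec:sparse}.

\medskip
\textbf{Notation.} We write $[m]=\{1,\dots,m\}$, $H_m=\sum_{i\le m}1/i$, and $x_i^*=0$ for $i>n$. Shannon entropy in bits is denoted by $\Ent$. A ball is a translate of a multiple of $B_Y$. Constants $C,c>0$ and implicit constants do not depend on $k$ or $n$. Auxiliary parameters such as $\delta$ are fixed before $n\to\infty$, and inequalities are asserted for large $n$. For a permutation $\pi$, the vector $\pi x$ has the entry $x_i$ at position $\pi(i)$.

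\section{Coverings and Lorentz quasi-norms}\label{sec:tools}

The layer cake formula gives $\|x\|_X=\cN_u(\varphi_X\circ d_x)$. Moreover,
\begin{equation}\label{eq:decay}
x_i^*\le\frac{\|x\|_X}{\varphi_X(i)},\qquad \varphi_X(j)\le C\Big(\frac ji\Big)^\beta\varphi_X(i)\quad(1\le i\le j),
\end{equation}
where $\beta=1/p$ if $p<\infty$, and $\beta>0$ is arbitrary if $p=\infty$. We shall also use
\begin{equation}\label{eq:nest}
\cN_v(g)\le\cN_u(g),\qquad u\le v.
\end{equation}
Indeed, $G(\lambda):=\int_0^\lambda g(t)^u\,\dd(t^u)\ge(\lambda g(\lambda))^u$. This settles $v=\infty$, and otherwise gives $\cN_v(g)^v\le\int\frac vuG^{v/u-1}\dd G=\cN_u(g)^v$. Since $\sigma_m(x)_Y=\cN_v(\varphi_Y((d_x-m)_+))$, testing with indicators and using \eqref{eq:nest} yields
\begin{equation}\label{eq:Sigma}
\Sigma_m=\sup_{j>m}\frac{\varphi_Y(j-m)}{\varphi_X(j)},\qquad u\le v.
\end{equation}

Passing to an equivalent quasi-norm would destroy the constants. We use the following triangle inequality instead.

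\begin{lem}\label{lem:tri}
For every $\delta>0$ there is $C_\delta$ such that $\|x+y\|_X\le(1+\delta)\|x\|_X+C_\delta\|y\|_X$ for all $x,y$. The same holds for $[\,\cdot\,]_{p,u}$.
\end{lem}
\begin{proof}
Let $0<\gamma<1$, and let $\psi$ be $\varphi_X$ on $\IN_0$ or $t^{1/p}$ on $[0,\infty)$. Then $\psi(a+b)\le\max\{(1+\gamma)\psi(a),C\psi(b)\}$. Indeed, the first bound holds if $b\le\theta a$ with $\theta=\theta(\gamma)$ small, by \eqref{eq:phi}, and the second holds otherwise, by \eqref{eq:decay}. From $d_{x+y}(\lambda)\le d_x((1-\gamma)\lambda)+d_y(\gamma\lambda)$ we get
\[
\|x+y\|^u\le\Big(\frac{1+\gamma}{1-\gamma}\|x\|\Big)^u+\Big(\frac C\gamma\|y\|\Big)^u,
\]
with a maximum if $u=\infty$. For small $\gamma$ this implies the claim.
\end{proof}

Thus an additional error of size $O(\delta)$ changes a bounded covering radius by an amount that tends to zero with $\delta$. We use this repeatedly.

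\begin{lem}\label{lem:random}
Let $T$ be a finite non-empty set and $y$ a random vector. Suppose that each $t\in T$ imposes a condition on $y$ which holds with probability at least $\theta$. Then there are at most $\theta^{-1}(1+\ln|T|)$ vectors such that every condition is met by one of them.
\end{lem}
\begin{proof}
Take $N=\lfloor\theta^{-1}\ln|T|\rfloor+1$ independent copies of $y$. Then $|T|(1-\theta)^N<1$.
\end{proof}

\begin{lem}\label{lem:round}
Let $1\le m\le n$ and $\tau>0$. For $x\in B_X$, obtain $w(x)$ by rounding $m$ entries of largest modulus towards zero to $\tau\IZ$ and deleting the others. Then $w(x)$ takes at most
\[
\binom nm\Big(C+\frac{C}{\tau\varphi_X(m)}\Big)^{2m}
\]
values, however ties are broken.
\end{lem}
\begin{proof}
Fix the $m$ positions, and let $z\in\IZ^m$ list the entries of $w(x)/\tau$ there. By \eqref{eq:decay}, $z_i^*\le A(m/i)^\beta$ with $A=C/(\tau\varphi_X(m))$. Hence $\prod_i(1+|z_i|)\le((1+A)e^\beta)^m$. Since $\sum_{z\in\IZ^m}\prod_i(1+|z_i|)^{-2}\le3^m$, there are at most $3^m((1+A)e^\beta)^{2m}$ such $z$.
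\end{proof}

\section{The constants}\label{sec:const}

\begin{proof}[Proof of Proposition~\ref{pro:const}]
(i) We have $d_{f(1+\cdot)}=(d_f-1)_+$. For $u\le v$, indicators and \eqref{eq:nest} therefore give $K=\sup_{t>1}(t-1)^{1/q}t^{-1/p}$, which is the stated number.

Let $v<u$. By monotone convergence, we may admit all non-increasing $f$ in the definition of $K$. With $F(t)=(t-1)_+^{v/q}$ we have $[f(1+\cdot)]_{q,v}^v=\int f^v\dd F$. If $u=\infty$, then $f(t)=t^{-1/p}$ is pointwise maximal, which gives the Beta integral. If $u<\infty$, the constraint is $\int f^u\dd G\le1$ with $G(t)=t^{u/p}$, and we use Halperin's level function \cite{Hal53}. The ratio $F/G$ is maximal at $\tau$, where it equals $F'/G'$, and $F'/G'$ decreases on $[\tau,\infty)$. So the function $g$ equal to $F(\tau)/G(\tau)$ on $(0,\tau]$ and to $F'/G'$ on $(\tau,\infty)$ is non-increasing. It satisfies $\int_0^tg\,\dd G\ge F(t)$, with equality for $t\ge\tau$. Hence
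\[
\int f^v\dd F\le\int f^vg\,\dd G\le\Big(\int g^{r/v}\dd G\Big)^{v/r},
\]
with equality for a multiple of $g^{1/(u-v)}$. This is the stated formula.

(ii) By \eqref{eq:nest}, $d_f(\lambda)\le\lambda^{-p}$ for $f\in\cF$. So $(a,1-a)$ is admissible for $\frac12\le a\le1$, and
\begin{equation}\label{eq:Psiup}
\Psi(\rho)^v\le\min_{1/2\le a\le1}\big(a^v+\rho(1-a)^v\big)\le\min\{1,2^{-v}(1+\rho)\}.
\end{equation}
For $f=b\one_{(0,b^{-p})}$ with $b<1$, an admissible pair has $a+h\ge b$ on a set of measure at least $1-b^p$. Thus $a\ge b/2$, and either $a\ge b^2$ or $\int h^v\ge(1-b^p)(b-b^2)^v$. Letting $b\to1$, we get $\Psi\ge\frac12$ and $\Psi(\rho)\to1$ as $\rho\to\infty$. Continuity follows from \eqref{eq:Psiup} and from $\Psi(\rho)\le\Psi(\rho')\le(\rho'/\rho)^{1/v}\Psi(\rho)$ for $0<\rho<\rho'$.

If $u=\infty$, choose $f\in\cF$ with $d_f(\lambda)\ge(1-\delta)\lambda^{-p}$ on $[\delta,2]$, where $\delta$ is small. An admissible pair with $a\le1$ has $a\ge\delta$, and Jensen's inequality gives $a+\int h\ge(1-\delta)^{1/p}$. As $\int h\le a$ and $\int h^v\ge(\int h)^v$ for $v\ge1$, the first inequality in \eqref{eq:Psiup} is then an equality.

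(iii) Let $p=q=\infty$ and $j=\lfloor2^R\rfloor$. Dividing $[-1,1]$ into $j$ equal intervals shows $D(R)\le1/j$. If $\xi$ is uniform on $j+1$ points of $[-1,1]$ with spacing $2/j$ and $\|\xi-\eta\|_\infty<1/j$, then $\eta$ determines $\xi$, and $\Inf(\xi;\eta)=\log_2(j+1)>R$. So $D(R)=1/j$.

For general parameters, fix $R>0$ and let $MZ$ be $\xi$ rounded towards zero to $M\IZ$, where $M>1$ and $[\xi]_{p,u}\le1$. Then $\IP(|Z|\ge j)\le(jM)^{-p}$, so $\mathbb E\log_2(1+|Z|)\to0$ as $M\to\infty$, uniformly in $\xi$. By Gibbs' inequality, for $b>1$,
\[
\Ent(Z)\le b\,\mathbb E\log_2(1+|Z|)+\log_2\sum_{z\in\IZ}(1+|z|)^{-b}.
\]
Choosing first $b$ and then $M$ large, we get $\Ent(Z)\le R/2$ for all $\xi$. In particular, $D(R/2)\le M$. Below, $E$ is an independent event of small probability $\theta$.

Let $q<\infty$ and $\Inf(\xi;\eta)\le R$. Replace $\eta$ by $MZ$ on $E$. Mutual information is convex in the conditional law of $\eta$, so it is now at most $R-\theta R/2$. The error grows by at most $M\one_E$, and Lemma~\ref{lem:tri} gives
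\[
D(R-\theta R/2)\le(1+\delta)D(R)+C_\delta M\theta^{1/q}.
\]

Let $p<q=\infty$ and $0<\varepsilon<D(R-\theta)\le M$. Choose $\xi$ with $[\xi]_{p,u}\le1$ such that $\|\xi-\eta\|_\infty\le\varepsilon$ forces $\Inf(\xi;\eta)>R-\theta$. Obtain $\xi'$ by replacing $\xi$ on $E$ by an independent uniform element of $\{3M,6M,\dots,3JM\}$, where $J=\lceil2^{R+1}\rceil$. Mutual information is concave in the law of the source, so $\|\xi'-\eta\|_\infty\le\varepsilon$ forces
\[
\Inf(\xi';\eta)>(1-\theta)(R-\theta)+\theta(R+1)\ge R.
\]
By homogeneity, $\varepsilon\le[\xi']_{p,u}D(R)\le(1+\delta+3C_\delta JM\theta^{1/p})D(R)$. In both cases, letting $\theta\to0$ and then $\delta\to0$ proves left-continuity of the non-increasing function $D$.
\end{proof}

\section{Types, volumes and the proof of Theorem~\ref{thm:dense}}\label{sec:dense}

In this section we put $U:=\varphi_X(n)B_X$ and $V:=\varphi_Y(n)B_Y$, and we measure radii with $|z|_n:=\|z\|_Y/\varphi_Y(n)\le\|z\|_\infty$. Then $e_k/\Phi(n)$ is the covering radius of $U$ with $2^{k-1}$ centers.

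Let $\delta,\gamma>0$. Apply Lemma~\ref{lem:round} with $m=\lceil\theta n\rceil$ and $\tau=\delta/\varphi_X(n)$, and round the remaining entries in the same way. The bound in that lemma is at most $\binom nm(C+C\theta^{-\beta}/\delta)^{2m}\le2^{\gamma n}$ if $\theta$ is small enough. So every $x\in U$ can be written as
\begin{equation}\label{eq:split}
x=w+x'+r,\qquad w\in W,\quad x'\in U\cap\cA^n,\quad\|r\|_\infty\le\delta,
\end{equation}
where $|W|\le2^{\gamma n}$ and $\cA=\delta\IZ\cap[-C\theta^{-\beta},C\theta^{-\beta}]$. In particular, $U$ is covered by $2^{\gamma n}$ cubes of bounded side length. As $[-1,1]^n\subset U$, we get $\vol(U)^{1/n}\asymp1$. The same statements hold for $V$.

The \emph{type} of a vector is the empirical law of its entries. We use the standard counting estimates \cite[Chapter 2]{CK11}. Over a fixed finite alphabet, there are $n^{O(1)}$ types, and $2^{n\Ent(\xi)}n^{O(1)}$ vectors have a given type $\xi$. Given $y$ of type $\eta$, there are $2^{n\Ent(\xi|\eta)}n^{O(1)}$ vectors $x$ for which $(x,y)$ has a given joint type $(\xi,\eta)$. Here the exponent $O(1)$ may be negative.

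\begin{lem}\label{lem:lsc}
Let $x^{(n)}\in\IR^n$ have entries in a fixed finite set, and let their types converge to the law of $\xi$. Then $\liminf\|x^{(n)}\|_X/\varphi_X(n)\ge[\xi]_{p,u}$. The quotient converges to $[\xi]_{p,u}$ if $p<\infty$ or if all entries lie in the support of $\xi$.
\end{lem}
\begin{proof}
By \eqref{eq:phi}, $j/n\to t$ implies $\varphi_X(j)/\varphi_X(n)\to t^{1/p}$, except possibly if $p=\infty$, $t=0$ and $j\ne0$. Apply this to the finitely many levels in $\cN_u(\varphi_X\circ d_{x^{(n)}})$.
\end{proof}

\begin{prop}\label{pro:types}
Let $k/n\to R\in[0,\infty)$. Then $\liminf e_k/\Phi(n)\ge D(R)$, and $\limsup e_k/\Phi(n)\le D(R')$ whenever $0<R'<R$. If $R=0$, $q<p$ and $k\to\infty$, then $\limsup e_k/\Phi(n)\le D(0)<\infty$.
\end{prop}
\begin{proof}
\emph{Lower bound.} Fix $\xi$ with $[\xi]_{p,u}<1$. Choose types which converge to its law and are carried by its support, and let $T_n$ be the set of vectors of the $n$-th type. By Lemma~\ref{lem:lsc}, $T_n\subset U$. Let $\varepsilon>\liminf e_k/\Phi(n)$. Along a subsequence, $T_n$ is covered by $2^{k-1}$ balls of radius $\varepsilon$. Truncate the entries of the centers to $[-\|\xi\|_\infty,\|\xi\|_\infty]$, which increases no distance, and round them to $\delta\IZ$. They now lie in a fixed finite set, and the radius is some $\varepsilon_\delta$ with $\varepsilon_\delta\to\varepsilon$ as $\delta\to0$.

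By the pigeonhole principle, there are a center $y$ and a joint type $(\xi_n,\eta_n)$ such that at least $|T_n|2^{-k}n^{-C}$ vectors $x\in T_n$ have this joint type with $y$ and satisfy $|x-y|_n\le\varepsilon_\delta$. The counting estimates give $\Inf(\xi_n;\eta_n)\le R+o(1)$. A limit point $(\xi,\eta)$ thus has $\Inf(\xi;\eta)\le R$, and $[\xi-\eta]_{q,v}\le\varepsilon_\delta$ by Lemma~\ref{lem:lsc}. Letting $\delta\to0$ and using homogeneity, we obtain $D(R)\le\varepsilon$.

\emph{Upper bound for $R>0$.} Use \eqref{eq:split} with $\gamma=(R-R')/3$. It suffices to cover the vectors of each type occurring in $U\cap\cA^n$ by $2^{(R'+\gamma)n}$ balls of radius $D(R')+2\delta$. Suppose that this fails for a sequence of types. We may assume that they converge to the law of some $\xi$, and $[\xi]_{p,u}\le1$ by Lemma~\ref{lem:lsc}. Choose $\eta$ with $\Inf(\xi;\eta)\le R'$ and $[\xi-\eta]_{q,v}\le D(R')+\delta$. Take joint types $(\xi_n,\eta_n)$ which converge to the law of $(\xi,\eta)$ and are carried by its support.

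Let $x$ have type $\xi_n$, and let $y$ be uniform among the vectors of type $\eta_n$. Then $(x,y)$ has type $(\xi_n,\eta_n)$ with probability at least $2^{-(R'+o(1))n}$, and in that event $|x-y|_n\le D(R')+2\delta$ by Lemma~\ref{lem:lsc}. By Lemma~\ref{lem:random}, $2^{(R'+o(1))n}$ balls of this radius cover all vectors of type $\xi_n$. A vector of the original type differs from one of type $\xi_n$ in $o(n)$ entries, and there are only $2^{o(n)}$ possible differences. Adding them to the centers gives a contradiction.

\emph{Upper bound for $R=0$.} Since $q<p$, we may take $\beta<1/q$ in \eqref{eq:decay}. Likewise, $d_\xi(\lambda)\le\min\{1,\lambda^{-1/\beta}\}$ for $[\xi]_{p,u}\le1$, which gives $D(0)<\infty$. In \eqref{eq:split} we now have $|w|_n\le C\theta^{1/q-\beta}\le\delta$ for small $\theta$. So it suffices to cover $U\cap\cA^n$ by a bounded number of balls of radius $D(0)+2\delta$.

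Let $\xi$ be $\cA$-valued with $[\xi]_{p,u}\le1$, and choose $\eta$ independent of $\xi$ with $[\xi-\eta]_{q,v}\le D(0)+\delta$. As $q<\infty$, Lemma~\ref{lem:lsc} shows that $|x-y|_n\le D(0)+2\delta$ whenever the type of $(x,y)$ lies in a suitable neighborhood of the law of $(\xi,\eta)$. Let $y$ consist of independent copies of $\eta$. By Hoeffding's inequality, this happens with probability at least $1-e^{-cn}$ for each $x$ whose type lies in a sufficiently small neighborhood of the law of $\xi$. Since $|\cA|^ne^{-cnN}<1$ for a fixed $N$, some $N$ centers serve all these $x$. The laws of such $\xi$ form a compact set, so finitely many of the neighborhoods cover it. By Lemma~\ref{lem:lsc}, they contain all types occurring in $U\cap\cA^n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Put $r_n:=(\vol(U)/\vol(V))^{1/n}\asymp1$. Comparing volumes gives $e_k/\Phi(n)\ge2^{-k/n}r_n$. Propositions~\ref{pro:types} and~\ref{pro:const}(iii) show that $e_k/\Phi(n)\to D(R)$ in (a), and the limit is positive by the volume bound.

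For (b), fix $\delta>0$. As $V$ is covered by $2^{\delta n}$ cubes of bounded side length, a translate of $V$ contains a set $V_0\subset[-M,M]^n$ with $\vol(V_0)\ge2^{-\delta n}\vol(V)$, where $M=M(\delta)$. Choose $b$ with $1+2M/b<2^\delta$, and put $Q=[0,b]^n$. By Lemma~\ref{lem:tri} there is $\tau>0$, independent of $n$, with
\[
U+[-\tau,\tau]^n\subset(1+2\delta)U,\qquad V+[-\tau,\tau]^n\subset(1+2\delta)V.
\]
If $y$ is uniform in $[-M,b+M]^n$, then each point of $Q\cap\tau\IZ^n$ lies in $y+V_0$ with probability $\vol(V_0)/(b+2M)^n$. By Lemma~\ref{lem:random}, $Q$ is therefore covered by at most $2^{2\delta n}b^n/\vol(V)$ translates of $(1+2\delta)V$.

Tile $\IR^n$ by translates of $\varepsilon Q$, where $\varepsilon b\le\tau$. At most $(1+2\delta)^n\vol(U)/(\varepsilon b)^n$ tiles meet $U$. Hence $U$ is covered by $(2^{2\delta}(1+2\delta)r_n/\varepsilon)^n$ balls of radius $(1+2\delta)\varepsilon$. We may choose $\varepsilon$ to make this number $2^{k-1}$ once $k\ge R_0(\delta)n$, and then
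\[
2^{-k/n}r_n\le e_k/\Phi(n)\le2^{3\delta}(1+2\delta)^2\,2^{-k/n}r_n.
\]
This proves the first relation in (b). Taking $k=\lceil Rn\rceil$ with $R\ge R_0(\delta)$ and $2^R\notin\IN$, we obtain from (a) that
\[
\limsup r_n\le2^RD(R)\le2^{3\delta}(1+2\delta)^2\liminf r_n.
\]
So $r_n$ converges to some $\kappa\in(0,\infty)$, and $2^RD(R)\to\kappa$ because $D$ is monotone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}, cases (I) and (IV.1)]
Case (I) is contained in Proposition~\ref{pro:types}, and $D(0)\ge D(1)>0$. In case (IV.1), the lower bound is that proposition with $D(0)=1$. The upper bound is H\"older's inequality, $e_k\le\|\id\|\le H_n^{1/v-1/u}=\Phi(n)$.
\end{proof}

\section{Sparse approximation and the proofs of Theorems~\ref{thm:sparse} and~\ref{thm:small}}\label{sec:sparse}

From now on $k=o(n)$, and $s$ is as in Theorem~\ref{thm:sparse}. Then $s=o(k)$, and $s\to\infty$ if $k/\log n\to\infty$. As long as $s\ge1$, we have
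\begin{equation}\label{eq:s}
\ln\frac ns\sim\ln\frac nk,\qquad k\sim s\log_2\frac ns,\qquad\log_2\binom nm\sim\frac ms\,k\quad\text{for }m\asymp s.
\end{equation}

\subsection{Comparison with best $m$-term approximation}

\begin{lem}\label{lem:up}
For every $\delta>0$ there is $C$ such that, if $1\le m\le n$ and $k\ge\log_2\binom nm+Cm$, then
\[
e_k\le(1+\delta)\sup_{x\in B_X}\sigma_m(x)_Y+\delta\,\Phi(m).
\]
\end{lem}
\begin{proof}
Use the centers $w(x)$ from Lemma~\ref{lem:round} with $\tau=\delta/(C_\delta\varphi_X(m))$, and apply Lemma~\ref{lem:tri}.
\end{proof}

The converse must allow for arbitrary centers. For a uniform random permutation $\pi$ and $A\subset[n]$, a union bound gives
\begin{equation}\label{eq:hit}
\IP\big(|\pi([M])\cap A|\ge j\big)\le2^M(|A|/n)^j.
\end{equation}

\begin{lem}\label{lem:low}
Let $x\in B_X$ have exactly $M$ non-zero entries, all of modulus at least $b$. Let $0<\delta<1$ and $j,N\in\IN$ satisfy
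\[
\delta b\,\varphi_Y(N)\ge\|x\|_Y,\qquad k+M\le j\log_2\frac n{M+N}.
\]
Then $e_k\ge(1-\delta)\sigma_{j-1}(x)_Y$.
\end{lem}
\begin{proof}
Consider a ball with center $y$ and radius less than $(1-\delta)\sigma_{j-1}(x)_Y$, and put $A=\{i\colon|y_i|>\delta b\}$. Suppose that it contains $\pi x$. Then fewer than $N$ elements of $A$ lie outside the support of $\pi x$, so $|A|\le M+N$. At least $j$ elements of $A$ lie in the support, because $|\pi x-y|\ge(1-\delta)|\pi x|$ outside $A$. By \eqref{eq:hit}, the ball contains $\pi x$ for at most a fraction $2^{-k}$ of all $\pi$. Hence $2^{k-1}$ such balls do not cover $B_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
The upper bound follows from Lemma~\ref{lem:up} if $m\ge1$, and from $e_k\le\|\id\|\le\Sigma_0$ if $m=0$. For the lower bound, apply Lemma~\ref{lem:low} with $j=m+1$ to a fixed finitely supported $x$. As $\varphi_Y$ is unbounded, $N$ can be chosen independently of $n$.
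\end{proof}

For $p<\infty$, two consequences of \eqref{eq:phi} allow us to pass between vectors and functions as $t\to\infty$. First, if $f\in\cF$ is fixed and $x_i=f(i/t)$, then
\begin{equation}\label{eq:sample}
\|x\|_X=([f]_{p,u}+o(1))\,\varphi_X(t).
\end{equation}
Second, let $m\asymp t$ be an integer, and put $f(\tau)=\min\{x_m^*,x^*_{\lceil\tau t\rceil}\}$ for any $x\in\IR^n$. Then $d_f=d_x/t$ on $(0,x_m^*)$, where $d_x\ge m$, and $d_f=0$ elsewhere. Therefore, uniformly in $x$,
\begin{equation}\label{eq:flatten}
\varphi_X(t)\,[f]_{p,u}\le(1+o(1))\|x\|_X.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}, cases (0) and (III.1)]
In case (III.1) we have $K=1$, so in both cases we must show $e_k\sim K\Phi(s)$. Let $m=\lfloor(1-\delta)s\rfloor$ and $x\in B_X$, and take $f$ as in \eqref{eq:flatten} with $t=m$. Then $(d_x-m)_+=m\,d_{f(1+\cdot)}$. If $v<\infty$, then \eqref{eq:phi} gives $\varphi_Y(j)^v\le(1+\delta)\varphi_Y(m)^v(j/m)^{v/q}+C$ for all $j$, whence
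\[
\sigma_m(x)_Y^v\le(1+\delta)\varphi_Y(m)^v[f(1+\cdot)]_{q,v}^v+C(x_m^*)^v\le(1+\delta+o(1))K^v\Phi(m)^v.
\]
If $v=\infty$, we have directly $\sigma_m(x)_Y=\varphi_Y(m)[f(1+\cdot)]_{q,\infty}\le(K+o(1))\Phi(m)$. Lemma~\ref{lem:up} applies by \eqref{eq:s}, and $\delta\to0$ gives the upper bound.

Conversely, fix a non-zero $f\in\cF$ and put $t=(1+\delta)s$ and $j=\lceil t\rceil$. Let $x$ be $(f(i/t))_i$ normalized in $X$. In Lemma~\ref{lem:low} we have $M\asymp s$ and may take $N\asymp s$, so that $j\log_2(n/(M+N))\sim(1+\delta)k$. By \eqref{eq:phi} and \eqref{eq:sample},
\[
e_k\ge(1-\delta)\sigma_{j-1}(x)_Y\ge(1-\delta)\big([f(1+\cdot)]_{q,v}-o(1)\big)\Phi(t).
\]
Let $\delta\to0$ and take the supremum over $f$.
\end{proof}

\begin{proof}[Proof of case (IV.2)]
Here $\Phi(j)=H_j^{1/v-1/u}$ decreases, so $\Sigma_m\le\Phi(m)$ by \eqref{eq:Sigma}. Lemma~\ref{lem:up} with $m=\lfloor s/2\rfloor$ gives the upper bound. For the lower bound we may pass to subsequences.

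If $\ln s=o(\ln n)$, apply Lemma~\ref{lem:low} to $x=\one_{[M]}/\varphi_X(M)$ with $M=4\lceil s\rceil$, $j=M/2$ and $N=M^C$ for a large integer $C=C(\delta)$. Its assumptions hold since $k\le s\log_2n$, and $\sigma_{j-1}(x)_Y\sim\Phi(s)$. If $\ln s\ge c\ln n$, then $\ln s\sim\ln k$. Restricting to $2k$ coordinates does not increase $e_k$, so Theorem~\ref{thm:dense}(a) with $R=\frac12$ gives $e_k\ge(1-o(1))\Phi(2k)\sim\Phi(s)$.
\end{proof}

\begin{proof}[Proof of case (III.2)]
Put $L=\ln(n/k)$. If $s<2$, then $k<2\log_2n$, and H\"older's inequality gives $e_k\le H_n^{1/v-1/u}\sim L^{1/v-1/u}$. Otherwise let $m=\lfloor s/2\rfloor$. For $x\in B_X$,
\[
\sigma_m(x)_Y^v\le\Phi(m)^v+\sum_{m<i\le n}i^{v/p-1}(x_i^*)^v\le C+(\ln(n/m))^{1-v/u},
\]
and Lemma~\ref{lem:up} gives the upper bound.

For the lower bound, let $x_i=\max\{i,k\}^{-1/p}$ for $i\le n$. Then $\|x\|_X\sim L^{1/u}$ and $\|x\|_Y\sim L^{1/v}$. Fix $0<\delta<\frac14$, and consider a ball with center $y$ and radius at most $L^{1/v}$ that contains some $\pi x$. Then $\|y\|_Y\le CL^{1/v}$, so $A_m=\{i\colon|y_i|>\delta m^{-1/p}\}$ has at most $CL^{p/v}m$ elements. Put $n'=n/L^{1+p/v}$. For $k<m\le n'$, \eqref{eq:hit} gives
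\[
\IP\big(|\pi([m])\cap A_m|\ge\delta m\big)\le2^m(C/L)^{\delta m}\le4^{-m}.
\]
Thus, except with probability less than $2^{-k}$, the vector $z=\pi x-y$ has for every such $m$ more than $(1-\delta)m$ entries of modulus at least $(1-\delta)m^{-1/p}$. Taking $m=\lceil i/(1-\delta)\rceil$, we get $z_i^*\ge(1-\delta)^{1+2/p}i^{-1/p}$ for $k/\delta\le i\le n'/2$. Consequently,
\[
\|z\|_Y^v\ge(1-\delta)^{v+2v/p}\big(L-O(\ln L)\big).
\]
A ball of smaller radius therefore contains $\pi x$ for less than a fraction $2^{-k}$ of all $\pi$. Divide by $\|x\|_X$ and let $\delta\to0$.
\end{proof}

\subsection{The target space $\ell_\infty^n$}

If $q=\infty$, a center can have many non-zero entries at little cost, and sparse centers need not be optimal. The next lemma uses a variant of the random construction of universal sign patterns \cite{KS73}.

\begin{lem}\label{lem:infty}
Let $Y=\ell_\infty^n$, $0\le m<n$, $j\ge1$ and $N\ge4j$. If
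\[
k\ge\log_2\binom nm+Cm+j\log_2\frac{16N}j+\log_2(N\ln(4n))+2,
\]
then $e_k\le\varepsilon+1/\varphi_X(N)$, where $\varepsilon=\max\{1/(2\varphi_X(m+1)),1/\varphi_X(j)\}$.
\end{lem}
\begin{proof}
For $x\in B_X$, let $x'=x-w(x)$ with $\tau=\varepsilon$ in Lemma~\ref{lem:round}, or $x'=x$ if $m=0$. There are at most $\binom nm2^{Cm}$ vectors $w(x)$, and we have $x'\in B_X$ and $\|x'\|_\infty\le2\varepsilon$. The sets
\[
S=\{i\colon|x_i'|>\varepsilon\}\subset S'=\{i\colon|x_i'|>1/\varphi_X(N)\}
\]
have fewer than $j$ and $N$ elements, respectively. Let $y$ have independent entries, equal to $\varepsilon$ and $-\varepsilon$ with probability $j/N$ each, and to $0$ otherwise. With probability at least $(j/N)^j(1-2j/N)^N\ge(j/(16N))^j$, the vector $y$ has the signs of $x'$ on $S$ and vanishes on $S'\setminus S$. In that event, $\|x'-y\|_\infty\le\varepsilon+1/\varphi_X(N)$. There are at most $(3n+1)^N$ conditions of this form, and Lemma~\ref{lem:random} finishes the proof.
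\end{proof}

\begin{proof}[Proof of case (V) and of Theorem~\ref{thm:small}(b)]
Here $\Phi=1/\varphi_X$. The $2^k$ normalized sign vectors on $[k]$ are $2\Phi(k)$-separated, so $e_k\ge\Phi(k)$. The normalized indicators of $m'$-element sets are $\Phi(m')$-separated, so $e_k\ge\Phi(m')/2$ if $\binom n{m'}\ge2^k$. The choices $m'=\lceil(1+\delta)s\rceil$ and $m'=m+1$ give the two lower bounds.

For the upper bound in (V), use Lemma~\ref{lem:infty} with $m=\lfloor(1-\delta)s\rfloor$ and a large fixed integer $b$. If $p<\infty$, take $j=b\lceil s\rceil$ and $N=bj$. If $p=\infty$, take $j=\lceil k/\ln^2k\rceil$ and $N=k^b$, so that $\Phi(j)\sim\Phi(k)$ and $\Phi(N)\sim b^{-1/u}\Phi(k)$. In both cases, the condition of the lemma reads $k\ge(1-\delta+o(1))k$. Let $b\to\infty$ and $\delta\to0$. For Theorem~\ref{thm:small}(b), take $j$ and $N$ to be large constants.
\end{proof}

\subsection{The target spaces $\ell_{\infty,v}^n$}

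It remains to prove (II). Put $L=\ln(n/s)$, $\rho_n=L/\ln s$ and $E_n=e_k/\Phi(s)$, and note that $\varphi_Y(s)^v\sim\ln s$. In the definition of $\Psi$, the function $f$ will be the profile of the vector to be covered, $a$ the error allowed on its large entries, and $h(t)$ the size of the entry of the center whose rank is about $se^{tL}$. Given $(a,h)$, we write
\[
\lambda(g):=|\{t\in[0,1]\colon a+h(t)<g\}|.
\]
We shall see that an entry of size $g$ is matched by the center with probability about $e^{-\lambda(g)L}$.

\begin{proof}[Proof of case (II)]
\emph{Upper bound.} Fix $0<\delta<\frac14$, and put $s'=(1-2\delta)s$ and $m=\lceil\delta s\rceil$. We cover $(1-\delta)\varphi_X(s')B_X$. Round $x$ in this set towards zero to $\hat x\in\delta\IZ^n$. Since $x_i^*\le C(s/i)^{1/p}$, the vector $\hat x$ has at most $M$ non-zero entries, where $s\le M=O(s)$, and
\[
\|x-\hat x\|_Y^v\le\delta^vH_M+O(1)\le(2\delta\varphi_Y(s))^v.
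\]
By Lemma~\ref{lem:round} in dimension $M$, there are $e^{O(s)}$ possible rearrangements $g=\hat x^*$. We fix one of them.

By \eqref{eq:flatten}, the function $f(\tau)=\min\{g_m,g_{\lceil\tau s'\rceil}\}$ belongs to $\cF$. Choose an admissible pair with $a^v+\rho_n\int h^v\le\Psi(\rho_n)^v+\delta$. After rearranging, $h$ is non-increasing. With $\lambda_i=\lambda(g_i)$ we have
\[
\sum_{i>m}\lambda_i\le s'\int_0^1d_f(a+h(t))\,\dd t\le s'.
\]
Let $J=[m]\cup\{i\colon g_i>2a\}$ and $I=\{i\notin J\colon g_i>0\}$. As $\lambda_i=1$ for $g_i>2a$,
\begin{equation}\label{eq:budget}
|J|+\sum_{i\in I}\lambda_i\le m+s'\le(1-\delta)s+1.
\end{equation}
Write $\hat x=w+x'$, where $w$ and $x'$ are signed permutations of $g\one_J$ and $g\one_I$. By Lemma~\ref{lem:round}, there are at most $\binom n{|J|}e^{O(s)}=e^{|J|L+O(s)}$ choices for $w$.

To cover the vectors $x'$, define $y^0\in\IR^n$ by
\[
y^0_j=a\quad(j\le2M),\qquad y^0_j=h\big(L^{-1}\ln(j/(2M))\big)\quad(2M<j\le n),
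\]
and let $y$ be a uniform random signed permutation of $y^0$. For $i\in I$, the set $A_i=\{j\colon y_j^0\ge g_i-a\}$ contains $[2M]$ and all $j\le n$ with $j<2Me^{(1-\lambda_i)L}$. Hence $|A_i|\ge\max\{2M,ne^{-\lambda_iL}\}$. Given $x'$, we require for each $i\in I$ that, at the position where $x'$ carries $g_i$, the vector $y$ has the same sign and modulus at least $g_i-a$. Revealing these positions one at a time, we see that this has probability at least
\[
\prod_{i\in I}\frac{|A_i|-M}{2n}\ge4^{-M}\exp\Big(-L\sum_{i\in I}\lambda_i\Big).
\]
In that event, $z=x'-y$ satisfies $\|z\|_\infty\le a$ and $z^*_{j+M}\le y_j^0$. Comparing a sum with an integral, we obtain
\[
\|z\|_Y^v\le a^vH_{3M}+\sum_{j>2M}\frac{(y_j^0)^v}j\le a^vH_{3M}+L\int_0^1h^v\le(1+o(1))\big(\Psi(\rho_n)^v+\delta\big)\varphi_Y(s)^v.
\]
There are at most $(2n)^M$ vectors $x'$. By Lemma~\ref{lem:random}, \eqref{eq:budget} and \eqref{eq:s}, the total number of centers $w+y$, over all $g$, is at most
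\[
\exp\big((1-\delta)sL+O(s)+O(\ln n)\big)\le2^{k-1}.
\]
Using Lemma~\ref{lem:tri} and letting $\delta\to0$, we conclude that $E_n\le\Psi(\rho_n)+o(1)$.

\emph{Lower bound.} Fix $f\in\cF$ and $0<\delta<1$. Now put $s'=(1+3\delta)s$, $m=\lceil\delta s\rceil$ and $x_i=f(i/s')$. Choose an integer $M$ with $s\le M=O(s)$ such that $x$ is supported in $[M]$. By \eqref{eq:sample}, the vectors $\pi x$ are covered by $2^{k-1}$ balls of radius $\varepsilon\varphi_Y(s)$, where $\varepsilon=(1+4\delta)^{1/p}E_n$.

Assign to each $\pi$ the center $y$ of a ball containing $\pi x$, the error $z=\pi x-y$, and the least $a\in\delta\IN_0$ with $a\ge z_m^*$. Since $\varphi_Y(m)\sim\varphi_Y(s)$ and $E_n\le1+o(1)$, the number $a$ is bounded independently of $\delta$ and takes $O(1)$ values. Thus one pair $(y,a)$ is assigned to a fraction at least $c2^{-k}$ of all $\pi$. Fix this pair and put
\[
h(t):=y^*_{\lceil2Me^{tL}\rceil},\qquad0\le t\le1.
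\]
For the permutations in question, $z=-y$ outside $M$ positions, so $z_i^*\ge y^*_{2i}$ for $i\ge M$. It follows that $h\le z_M^*\le a$ and that
\begin{equation}\label{eq:dist}
\varepsilon^v\varphi_Y(s)^v\ge\sum_{i<m}\frac{(z_i^*)^v}i+\sum_{i\ge M}\frac{(y^*_{2i})^v}i\ge(a-\delta)_+^vH_{m-1}+L\int_0^1h^v.
\end{equation}

We claim that $(a,h)$ is admissible for $f$. For $i\le M$, let $\lambda_i=\lambda(x_i)$ and $A_i=\{j\colon|y_j|\ge x_i-a\}$. Since $h$ is non-increasing, $y^*_{\lceil2Me^{tL}\rceil}<x_i-a$ for $1-\lambda_i<t\le1$. Hence $|A_i|\le2Me^{(1-\lambda_i)L}\le Cne^{-\lambda_iL}$, which is also true if $\lambda_i=0$. Each of our permutations has $|z_{\pi(i)}|\le a$, and thus $\pi(i)\in A_i$, for all but at most $m-1\le\delta s$ indices $i\le M$. Summing over the possible exceptional sets gives
\[
c2^{-k}\le C^M\exp\Big(-L\Big(\sum_{i\le M}\lambda_i-\delta s\Big)\Big).
\]
By \eqref{eq:s}, this forces $\sum_i\lambda_i\le(1+2\delta)s$. On the other hand,
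\[
\sum_i\lambda_i=\int_0^1|\{i\colon f(i/s')>a+h(t)\}|\,\dd t\ge s'\int_0^1d_f(a+h(t))\,\dd t-1,
\]
and the claim follows.

Pass to a subsequence along which $\rho_n\to\rho\in[0,\infty]$, and let $\rho_0=0$ or $0<\rho_0<\rho$. By \eqref{eq:dist}, we have
\[
(1+o(1))\varepsilon^v\ge(a-\delta)_+^v+\rho_0\int_0^1h^v
\]
for a pair that is admissible for $f$ and has bounded $a$. Letting $\delta\to0$ and taking the supremum over $f$ gives $\liminf E_n\ge\Psi(\rho_0)$. By Proposition~\ref{pro:const}(ii), $\Psi$ extends continuously to $[0,\infty]$. Hence $E_n\ge\Psi(\rho_n)-o(1)$, and since $\Psi\ge\frac12$, the proof is complete.
\end{proof}

\end{document}
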